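\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\M}{\mathcal{M}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\dep}{\mathop{=}\!}
\newcommand{\full}{\mathrm{full}}
\newcommand{\cind}[1]{\FO(\bot_{\rm c})(#1\textrm{-ind})}
\newcommand{\cindA}[2]{\FO(\bot_{\rm c})(#1\textrm{-ind},#2\forall)}
\newcommand{\pind}[1]{\FO(\bot)(#1\textrm{-ind})}
\newcommand{\Er}[1]{\ESO(#1\textrm{-ary})}
\newcommand{\Ef}[1]{\ESO_f(#1\textrm{-ary})}
\newcommand{\EfA}[2]{\ESO_f(#1\textrm{-ary},#2\forall)}
\newcommand{\Eg}[2]{\ESO(#1\textrm{-ary},#2\textrm{-gfp})}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}

\begin{document}
\title{Sharp hierarchies in independence logic}
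\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the expressive power of independence logic when the arity of atoms and the number of universal quantifiers are bounded simultaneously. Under lax semantics, and for $k,m\geq 1$, sentences with $k+1$ variables per atom and $m$ universal quantifiers correspond exactly to existential second-order sentences with $k$-ary functions and $k+m+1$ universal quantifiers. For pure independence atoms we characterize every arity fragment, and we show that one universal quantifier suffices to capture existential second-order logic. We also prove that pure atoms need $2k+2$ variables to simulate conditional atoms with $k+1$ variables. This matches an upper bound of Galliani, Hannula and Kontinen.
\end{abstract}

\section{Introduction}

Formulas of independence logic \cite{GV}, like those of dependence logic \cite{V}, are evaluated on sets of assignments. Besides first-order literals, they may contain conditional independence atoms
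\[
\vec y\perp_{\vec x}\vec z,
\]
which say that, once the value of $\vec x$ is fixed, each possible value of $\vec y$ occurs together with each possible value of $\vec z$. The atom is called \emph{pure} when $\vec x$ is empty. Both independence logic $\FO(\bot_{\rm c})$ and its pure fragment $\FO(\bot)$ have the strength of existential second-order logic $\ESO$ \cite{GV,GaV}.

Galliani, Hannula and Kontinen \cite{GHK}, following the work of Durand and Kontinen \cite{DK} on dependence logic, examined how this correspondence behaves under syntactic restrictions. Write ``$k$-ind'' for the restriction to atoms with at most $k+1$ distinct variables, and ``$m\forall$'' for the restriction to $m$ universal quantifiers. Let $\Ef{k}$ allow quantification of functions and relations of arity at most $k$, and let $\Er{k}$ allow only the relations. For lax semantics it is proved in \cite{GHK} that
\begin{gather}
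\cind{k}=\Ef{k},\label{old1}\\
\FO(\bot)(2\forall)=\ESO,\label{old2}\\
\Ef{k}\leq\pind{(2k+1)}\leq\Ef{(2k+1)},\label{old3}
\end{gather}
and that one universal quantifier is enough in \eqref{old2} if inclusion atoms are added. The closest later results that we know of are the following.
\begin{itemize}
\item Hannula \cite{H} showed that inclusion logic needs only one universal quantifier, and that its arity hierarchy is strict.
\item Hannula and Kontinen \cite{HK} showed that under strict semantics the number of universal quantifiers induces an infinite hierarchy in independence logic. Their upper and lower bounds differ by a factor of about two, and arities are not restricted.
\item R\"onnholm \cite{R1,R2} captured $\Er{k}$ by $k$-ary inclusion-exclusion logic, and then by $k$-ary exclusion logic. He asked whether the latter lies strictly between the two neighbouring arity fragments of dependence logic, and proved this for $k=1$.
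\end{itemize}

We sharpen each of \eqref{old1}--\eqref{old3}. Our first result refines \eqref{old1} by counting quantifiers. For all $k,m\geq1$,
\[
\cindA{k}{m}=\EfA{k}{(k+m+1)}
\]
(Theorem~\ref{main}). Atoms with $k+1$ variables thus save exactly $k+1$ universal quantifiers, and \eqref{old1} is the union of these identities over $m$. The same method lowers \eqref{old2} to the optimal
\[
\FO(\bot)(1\forall)=\ESO
\]
(Theorem~\ref{one}). Next we replace the bounds \eqref{old3} by the identity
\[
\pind{k}=\Eg{\lceil k/2\rceil}{k}
\]
(Theorem~\ref{pure}). A sentence on the right guesses relations of arity $\lceil k/2\rceil$ and then computes a $k$-ary greatest fixed point. In particular, atoms $x\perp y$ capture existential monadic second-order logic. Finally, we combine this identity with a circuit lower bound and obtain
\[
\cind{k}\leq\pind{\ell}\quad\text{if and only if}\quad \ell\geq 2k+1
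\]
(Theorem~\ref{compare}). So the first inclusion in \eqref{old3} cannot be improved even by one variable. No complexity-theoretic assumption is used. It also follows that $\Er{k}<\Ef{k}$ for every $k$, which settles R\"onnholm's question.

Section~2 fixes notation and states the results that we quote. Section~3 contains the characterizations, and Section~4 the lower bound and its consequences.

\section{Preliminaries}

\subsection{Team Semantics}

As in \cite{GHK}, formulas are in negation normal form and structures have at least two elements. An implication between first-order formulas abbreviates its negation normal form. We write $[n]$ for $\{1,\dots,n\}$.

A \emph{team} $X$ over a structure $\M$ is a set of assignments into $M$ with a common finite domain. We put $X(\vec x)=\{s(\vec x):s\in X\}$. For $H:X\to\mathcal P(M)\setminus\{\emptyset\}$ we put $X[H/x]=\{s[a/x]:s\in X,\ a\in H(s)\}$, and we write $X[M/x]$ when $H$ is constantly $M$.

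\begin{defi}[Lax semantics]
The relation $\M\models_X\phi$ is given by these clauses.
\begin{itemize}
\item A first-order literal holds in $X$ if every $s\in X$ satisfies it.
\item $\phi\wedge\psi$ holds in $X$ if both conjuncts do.
\item $\phi\vee\psi$ holds in $X$ if $X=Y\cup Z$, where $\phi$ holds in $Y$ and $\psi$ holds in $Z$.
\item $\exists x\phi$ holds in $X$ if $\phi$ holds in some $X[H/x]$.
\item $\forall x\phi$ holds in $X$ if $\phi$ holds in $X[M/x]$.
\end{itemize}
A sentence is true in $\M$ if it holds in the team $\{\emptyset\}$.
\end{defi}

We write $\mathcal L\leq\mathcal L'$ if, over every vocabulary, each sentence of $\mathcal L$ has an equivalent in $\mathcal L'$. The symbols $=$ and $<$ are understood accordingly. The inclusions proved below hold over all structures, and the non-inclusions hold already over finite ones.

\subsection{Dependencies in Team Semantics}

\begin{defi}
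Let $\vec x,\vec y,\vec z$ be tuples of variables.
\begin{itemize}
\item $\M\models_X\vec y\perp_{\vec x}\vec z$ if, whenever $s,s'\in X$ agree on $\vec x$, some $s''\in X$ has $s''(\vec x\vec y)=s(\vec x\vec y)$ and $s''(\vec z)=s'(\vec z)$. In particular, $\vec y\perp\vec z$ says that $X(\vec y\vec z)=X(\vec y)\times X(\vec z)$.
\item $\M\models_X\dep(\vec x,y)$ if $X(\vec xy)$ is the graph of a partial function.
\item $\M\models_X\vec x\subseteq\vec y$ if $X(\vec x)\subseteq X(\vec y)$.
\end{itemize}
\end{defi}

The atom $\dep(\vec x,y)$ is equivalent to $y\perp_{\vec x}y$ \cite{GV}, so $y\perp y$ says that $y$ is constant. We use three standard properties freely \cite{V,G}. Every formula holds in the empty team. Satisfaction depends only on the restriction of the team to the free variables (\emph{locality}). A first-order formula holds in a team exactly when all its assignments satisfy the formula (\emph{flatness}).

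\begin{defi}
Let $k,m\geq1$.
\begin{enumerate}
\item $\cind{k}$ and $\pind{k}$ consist of the sentences of $\FO(\bot_{\rm c})$ and $\FO(\bot)$, respectively, whose independence atoms have at most $k+1$ distinct variables each.
\item $\Ef{k}$ consists of the sentences $\exists\vec f\exists\vec R\,\psi$ in which $\psi$ is first-order and the functions $\vec f$ and relations $\vec R$ have arity at most $k$. In $\Er{k}$ only relations are quantified.
\item The parameter $m\forall$ restricts a logic to sentences with at most $m$ occurrences of universal quantifiers.
\end{enumerate}
\end{defi}

We do not require Skolem normal form in $\EfA{k}{m}$: existential first-order quantifiers may occur anywhere in $\psi$.

The next statement combines the prenex normal form theorem of \cite{GHK} with the lemma there that splits an atom with overlapping tuples. We discard atoms with an empty side, which are valid, and use the symmetry of independence.

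\begin{prop}[\cite{GHK}]\label{nf}
Each sentence of $\cindA{k}{m}$ is equivalent to a sentence $Q_1x_1\dots Q_nx_n\theta$ in which the $x_i$ are distinct, at most $m$ of the $Q_i$ are universal, $\theta$ is quantifier-free, and each non-first-order atom has one of the forms
\begin{enumerate}
\item $\dep(\vec a,y)$, where $|\vec a|\leq k$;
\item $\vec b\perp_{\vec a}\vec c$, where $\vec a\vec b\vec c$ lists at most $k+1$ variables without repetition and $1\leq|\vec c|\leq|\vec b|$.
\end{enumerate}
If the sentence is in $\FO(\bot)$, then $\vec a$ is empty in all these atoms.
\end{prop}

\begin{prop}[\cite{GaV}; see also \cite{GHK}]\label{ae}
Each $\ESO$ sentence is equivalent to an $\FO(\bot)$ sentence $\forall\vec x\exists\vec y\,\theta$ with $\theta$ quantifier-free.
\end{prop}

\begin{thm}[\cite{A}]\label{ajtai}
No sentence of $\Ef{k}$ expresses that a $(k+1)$-ary relation has even cardinality, even over finite linearly ordered structures.\footnote{This form of Ajtai's theorem also follows from \cite{Has}, by which bounded-depth circuits of polynomial size have correlation at most $2^{-N/(\log N)^{O(1)}}$ with the parity of $N$ bits. A defining sentence would write parity of $n^{k+1}$ bits as a disjunction of $2^{O(n^k\log n)}$ such circuits, and one of these would have correlation at least $2^{-O(n^k\log n)}$.}
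\end{thm}

We also need an elementary fact about first-order logic.

\begin{lem}\label{depth}
If a first-order formula has at most $r$ universal quantifiers on each branch of its syntax tree, then it is equivalent to a prenex formula with exactly $r$ universal quantifiers.
\end{lem}
\begin{proof}
Dummy quantifiers can always be added. So it is enough to treat a conjunction or disjunction of two prenex formulas with $r$ universal quantifiers each. We use induction on $r$, the case $r=0$ being clear. For $r>0$, rename variables, pull out the leading existential quantifiers, and use
\begin{align*}
\forall x\psi_0\wedge\forall x\psi_1&\equiv\forall x(\psi_0\wedge\psi_1),\\
\forall x\psi_0\vee\forall x\psi_1&\equiv\exists a\exists b\forall x\big((a=b\wedge\psi_0)\vee(a\neq b\wedge\psi_1)\big).
\end{align*}
After the equalities and inequalities are moved into the matrices of $\psi_0$ and $\psi_1$, the induction hypothesis applies to the scope of $\forall x$.
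\end{proof}

\section{The expressive power of fragments}

Both of our translations into $\ESO$ replace each atom by a first-order approximation, and then examine a canonical team compatible with these approximations. The approximations are those of \cite{GHK}. We describe the team by a formula whose quantifiers and polarities can be tracked.

Let $\phi=Q_1x_1\dots Q_nx_n\theta$ be as in Proposition~\ref{nf}, and let $\alpha_1,\dots,\alpha_p$ be the occurrences of non-first-order atoms in $\theta$. Subformulas will always mean occurrences. Let $\beta_1,\dots,\beta_p$ be quantifier-free first-order formulas in the variables $x_1,\dots,x_n$, possibly with new symbols. For a subformula $\eta$ of $\theta$, obtain $\eta^*$ by replacing each $\alpha_i$ by $\beta_i$. Define
\[
W_j:=Q_{j+1}x_{j+1}\dots Q_nx_n\theta^*\quad(0\leq j\leq n),\qquad
P_i:=\bigwedge_{j=0}^nW_j\wedge\bigwedge_{\eta\text{ contains }\alpha_i}\eta^*.
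\]
Every subformula contains itself, so $P_i$ implies $\beta_i$. Given an expansion $\M^*$ of $\M$ by the new symbols, let $Z_i$ be the set of assignments to $x_1,\dots,x_n$ that satisfy $P_i$ in $\M^*$.

\begin{lem}\label{canon}~
\begin{enumerate}
\item If $\M\models\phi$, then there are teams $Y_i$ with $\M\models_{Y_i}\alpha_i$ that have the following property: whenever $\M^*\models_{Y_i}\beta_i$ for all $i$, we have $\M^*\models W_0$ and $Y_i\subseteq Z_i$ for all $i$.
\item If $\M^*\models W_0$ and $\M\models_{Z_i}\alpha_i$ for all $i$, then $\M\models\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, fix teams witnessing $\M\models\phi$. Let $Y_\eta$ be the team assigned to the subformula $\eta$ of $\theta$, and put $Y_i=Y_{\alpha_i}$. Suppose that $\M^*\models_{Y_i}\beta_i$ for all $i$. By induction on $\eta$, every assignment in $Y_\eta$ satisfies $\eta^*$. The team $Y_\theta$ is produced from $\{\emptyset\}$ by the quantifier prefix. Hence, by downward induction on $j$, its restriction to $x_1,\dots,x_j$ satisfies $W_j$. By flatness $W_0$ is true, and each assignment in $Y_\theta$ satisfies all $W_j$. Since $Y_i\subseteq Y_\eta$ whenever $\eta$ contains $\alpha_i$, we get $Y_i\subseteq Z_i$.

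For the second claim, let $X_j$ be the set of assignments to $x_1,\dots,x_j$ that satisfy $W_0\wedge\dots\wedge W_j$. Then $X_0=\{\emptyset\}$. For $s\in X_{j-1}$, the set
\[
H_j(s)=\{a\in M:\M^*\models_{s[a/x_j]}W_j\}
\]
is nonempty, and it equals $M$ if $Q_j=\forall$. As $X_j=X_{j-1}[H_j/x_j]$, it remains to show that $\M\models_{X_n}\theta$.

Let $Z_\eta$ consist of those $s\in X_n$ that satisfy $\zeta^*$ for every subformula $\zeta$ containing $\eta$. Then $Z_\theta=X_n$ and $Z_{\alpha_i}=Z_i$. The team of a conjunction equals the teams of both conjuncts, and the team of a disjunction is the union of the teams of the disjuncts. First-order literals hold in their teams by definition, and the $\alpha_i$ do so by assumption. By induction, $\M\models_{Z_\eta}\eta$ for every $\eta$.
\end{proof}

\subsection{$\forall$-hierarchies}

Throughout this subsection $k,m\geq1$. We begin with the upper bound.

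\begin{prop}\label{up}
$\cindA{k}{m}\leq\EfA{k}{(k+m+1)}$.
\end{prop}
\begin{proof}
Take $\phi$ as in Proposition~\ref{nf}, and let $I$ be the set of indices of atoms of the second form. Put
\[
\beta_i:=\begin{cases}
f_i(\vec a)=y&\text{if $\alpha_i$ is $\dep(\vec a,y)$},\\
S_i(\vec a\vec b)\wedge T_i(\vec a\vec c)&\text{if $\alpha_i$ is $\vec b\perp_{\vec a}\vec c$}.
\end{cases}
\]
All new symbols have arity at most $k$. Here and below, $\vec a,\vec b,\vec c$ depend on $i$. Let $\vec z_i$ list the variables $x_j$ that do not occur in $\alpha_i$, and define
\[
\Phi:=\exists\vec f\,\exists\vec S\,\exists\vec T\Big(W_0\wedge\bigwedge_{i\in I}\forall\vec a\vec b\vec c\,(\beta_i\to\exists\vec z_iP_i)\Big).
\]
Each conjunct of $P_i$ has at most $m$ universal quantifiers. By Lemma~\ref{depth}, $\Phi$ is therefore equivalent to a sentence of $\EfA{k}{(k+m+1)}$. We show that $\M\models\phi$ if and only if $\M\models\Phi$.

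\emph{Only if.} Take the teams $Y_i$ of Lemma~\ref{canon}. Interpret $f_i$ by a total function whose graph extends $Y_i(\vec ay)$, and put $S_i=Y_i(\vec a\vec b)$ and $T_i=Y_i(\vec a\vec c)$. Then each $Y_i$ satisfies $\beta_i$, so $W_0$ is true and $Y_i\subseteq Z_i$. For $i\in I$, independence in $Y_i$ means that each value of $\vec a\vec b\vec c$ satisfying $\beta_i$ lies in $Y_i(\vec a\vec b\vec c)$. It then lies in $Z_i(\vec a\vec b\vec c)$, as $\Phi$ requires.

\emph{If.} Let $\M^*$ witness $\Phi$. Each $Z_i$ satisfies $\beta_i$, and for $i\notin I$ this implies $\alpha_i$. Let $i\in I$, and let $s,s'\in Z_i$ agree on $\vec a$. The tuple $s(\vec a\vec b)s'(\vec c)$ satisfies $\beta_i$, so by $\Phi$ it lies in $Z_i(\vec a\vec b\vec c)$. Thus $Z_i$ satisfies $\alpha_i$ in this case too, and Lemma~\ref{canon} gives $\M\models\phi$.
\end{proof}

For the converse we must force existentially quantified variables to take all values. In \cite{GHK,H} this is done with the help of inclusion atoms. We use instead a two-variable independence atom and a variable $z$ that, as in \cite{H}, is universally quantified later in the prefix. Define
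\begin{align*}
\kappa&:=c_0\perp c_0\wedge c_1\perp c_1\wedge c_0\neq c_1,\\
\mathrm{all}(x;z)&:=\exists b\,\big(z\perp b\wedge((z=x\wedge b=c_1)\vee(z\neq x\wedge b=c_0))\big),\\
\full(x_1\dots x_r;z)&:=\bigwedge_{i=1}^r\mathrm{all}(x_i;z)\wedge\bigwedge_{i=1}^{r-1}x_1\dots x_i\perp x_{i+1}.
\end{align*}
The last conjunction is taken from \cite{GHK}. None of these formulas contains a universal quantifier. In a nonempty team satisfying $\kappa$, the variables $c_0,c_1$ have distinct constant values, which we call $0$ and $1$.

\begin{lem}\label{fulllem}
Let $X$ be a nonempty team that satisfies $\kappa$ and has $X(\vec xz)=X(\vec x)\times M$. Then $\M\models_X\full(\vec x;z)$ if and only if $X(\vec x)=M^{|\vec x|}$.
\end{lem}
\begin{proof}
In $\mathrm{all}(x_i;z)$ the value of $b$ is forced. The pair $zb$ takes the value $(a,1)$ exactly when $a\in X(x_i)$, and the value $(a,0)$ exactly when $X(x_i)\neq\{a\}$. So $b$ takes the value $1$, while $z$ takes every value. Hence $z\perp b$ implies $X(x_i)=M$. Conversely, if $X(x_i)=M$, then $zb$ ranges over $M\times\{0,1\}$, and $z\perp b$ holds. The remaining atoms together say that $X(\vec x)$ is the product of the sets $X(x_i)$.
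\end{proof}

The lemma does not use up $z$, which can still serve its original purpose in the sentence. This is what makes the count in the next proposition exact.

\begin{prop}\label{down}
$\EfA{k}{(k+m+1)}\leq\cindA{k}{m}$.
\end{prop}
\begin{proof}
Let $\Phi\in\EfA{k}{(k+m+1)}$. We first normalize it.
\begin{itemize}
\item For each quantified relation $R$, replace $R(\vec t)$ by $g(\vec t)=g'(\vec t)$, where $g,g'$ are new quantified functions of the same arity.
\item Bring the first-order part to prenex form with exactly $k+m+1$ universal quantifiers.
\item Skolemize the existential quantifiers that precede the $(k+1)$st universal one. The new functions have arity at most $k$.
\item Working outwards from the innermost terms, replace each occurrence $g(\vec t)$ of a quantified function by a new variable $w$. Add the conjuncts $\vec u=\vec t$ and $w=g(\vec u)$, with $\vec u$ new, and append $\exists\vec u\exists w$ to the prefix.
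\end{itemize}
We obtain
\[
\Phi\equiv\exists\vec f\,\forall\vec x\,Q\vec y\,\Big(\bigwedge_{j=1}^pw_j=g_j(\vec u_j)\wedge\chi\Big).
\]
Here $\vec x=x_1\dots x_{k+1}$, and the prefix $Q\vec y$ has exactly $m$ universal quantifiers and ends with $\exists\vec u_1w_1\dots\exists\vec u_pw_p$. The $g_j$ are among $\vec f$ and need not be distinct. The formula $\chi$ is quantifier-free and does not mention $\vec f$.

Let $z$ be a universally quantified variable of $Q\vec y$, and let $e,c_0,c_1$ be new. Define
\[
\delta:=\bigwedge_{j}\vec u_j=x_1\dots x_{|\vec u_j|}\ \wedge\bigwedge_{i,j:\ g_i=g_j}w_i=w_j,
\]
where $g_i=g_j$ means that the symbols coincide, and
\begin{multline*}
\phi:=\exists c_0c_1\exists e\exists\vec x\,Q\vec y\,\Big(\kappa\wedge\full(e;z)\wedge\bigwedge_jw_j\perp_{\vec u_j}w_j\ \wedge\\
\big((e=c_0\wedge\full(\vec x;z)\wedge\chi)\vee(e\neq c_0\wedge\full(\vec x;z)\wedge\delta)\big)\Big).
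\end{multline*}
Then $\phi\in\cindA{k}{m}$. The first disjunct evaluates $\Phi$. The second ensures that different occurrences of one function symbol denote the same function.

Suppose that $\M\models\Phi$, and fix witnesses $\vec f$. Give $c_0,c_1$ distinct constant values $0,1$, and let $e\vec x$ range over $M^{k+2}$. Where $e=0$, choose the existential variables of $Q\vec y$ so as to satisfy the matrix of $\Phi$. Where $e\neq0$, set $\vec u_j=x_1\dots x_{|\vec u_j|}$ and $w_j=g_j(\vec u_j)$, and choose the other existential variables arbitrarily. The equations $w_j=g_j(\vec u_j)$ hold throughout the resulting team, and hence so do the atoms $w_j\perp_{\vec u_j}w_j$. The part with $e=0$ satisfies $\chi$, and the other part satisfies $\delta$. The three occurrences of $\full$ hold by Lemma~\ref{fulllem}. So $\M\models\phi$.

Conversely, let $X$ be a team that is produced by the prefix of $\phi$ and satisfies the rest of $\phi$. The disjunction can only split $X$ into $X_0=\{s\in X:s(e)=0\}$ and $X_1=X\setminus X_0$. As $z$ is universally quantified after $e\vec x$, we have $X(e\vec xz)=X(e\vec x)\times M$. Lemma~\ref{fulllem} first gives $X(e)=M$, so $X_0$ and $X_1$ are nonempty. Applied to these two teams, it then gives
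\[
X_0(\vec x)=X_1(\vec x)=M^{k+1}.
\]
Each $X(\vec u_jw_j)$ is the graph of a partial function $h_j$. Since $X_1$ satisfies $\delta$, every $h_j$ is total, and $h_i=h_j$ whenever $g_i$ and $g_j$ are the same symbol. We may therefore interpret $g_j$ by $h_j$, and any unused function symbols arbitrarily. Now $X_0$ satisfies the matrix of $\Phi$. Moreover, $X_0$ is produced by $Q\vec y$ from its restriction to $c_0c_1e\vec x$, in which $\vec x$ takes all values. By flatness, $\M\models\Phi$.
\end{proof}

\begin{thm}\label{main}
For all $k,m\geq1$,
\[
\cindA{k}{m}=\EfA{k}{(k+m+1)}.
\]
\end{thm}
\begin{proof}
Combine Propositions~\ref{up} and~\ref{down}.
\end{proof}

This determines all inclusions between these fragments.

\begin{cor}\label{order}
For $k,m,k',m'\geq1$, we have $\cindA{k}{m}\leq\cindA{k'}{m'}$ if and only if $k\leq k'$ and $k+m\leq k'+m'$.
\end{cor}
\begin{proof}
By Theorem~\ref{main} we may argue in $\ESO$, where sufficiency is clear. Suppose that $k>k'$. A finite $k$-ary relation has even cardinality exactly when it carries an involution without fixed points. This is expressible in $\EfA{k}{k}$, but by Theorem~\ref{ajtai} not in $\Ef{k'}$.

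Suppose that $k+m>k'+m'$, and let $r=k+m+1$. We claim that $\forall x_1\dots x_rR(x_1,\dots,x_r)$ has no $\ESO$ equivalent with fewer than $r$ universal quantifiers. Skolemize such a sentence, and fix witnesses for it in the structure $([n],[n]^r)$. Checking its matrix under all assignments inspects $O(n^{r-1})$ tuples of $R$. For large $n$ some tuple is not inspected, and the sentence stays true when this tuple is deleted.
\end{proof}

So at each fixed arity the $\forall$-hierarchy is strict. Without an arity bound it collapses to its first level, even for pure atoms.

\begin{thm}\label{one}
$\FO(\bot)(1\forall)=\ESO$.
\end{thm}
\begin{proof}
Let $\forall\vec x\exists\vec y\,\theta$ be as in Proposition~\ref{ae}. By Lemma~\ref{fulllem} and locality, it is equivalent to
\[
\exists c_0c_1\exists\vec x\,\big(\kappa\wedge(\forall z\,\full(\vec x;z))\wedge\exists\vec y\,\theta\big).
\]
The other inclusion follows from Proposition~\ref{up}.
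\end{proof}

The remaining quantifier cannot be removed. A sentence without universal quantifiers is preserved under extensions of the structure, since the same teams witness it. Hence it cannot be equivalent to $\forall xR(x)$.

\subsection{Arity hierarchies}

We turn to the arity fragments of pure independence logic.

\begin{defi}
For $j,k\geq1$, $\Eg{j}{k}$ consists of the sentences
\begin{equation}\label{gfp}
\exists\vec R\,\exists S_1\dots\exists S_p\Big(\gamma_0\wedge\bigwedge_{i=1}^p\forall\vec x_i\,\big(S_i(\vec x_i)\to\gamma_i(\vec x_i)\big)\Big)
\end{equation}
in which the relations $\vec R$ have arity at most $j$, the $S_i$ have arity at most $k$, each $\vec x_i$ lists distinct variables, and $\gamma_0,\dots,\gamma_p$ are first-order formulas in which $S_1,\dots,S_p$ occur only positively.
\end{defi}

For fixed $\vec R$, the formulas $\gamma_1,\dots,\gamma_p$ define a monotone operator on tuples of relations $\vec S$. Its greatest fixed point is the largest $\vec S$ that satisfies the implications in \eqref{gfp}. Thus \eqref{gfp} says that, for some $\vec R$, the sentence $\gamma_0$ holds of this greatest fixed point.

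The idea of the upper bound is that only the shorter side of a pure atom has to be guessed.

\begin{prop}\label{pureup}
$\pind{k}\leq\Eg{\lceil k/2\rceil}{k}$.
\end{prop}
\begin{proof}
Take $\phi$ as in Proposition~\ref{nf}, with $I$ and $\vec z_i$ as in the proof of Proposition~\ref{up}. If $\alpha_i$ is $\dep(y)$, put $\beta_i:=T_i(y)$. If $\alpha_i$ is $\vec b\perp\vec c$, put $\beta_i:=S_i(\vec b)\wedge T_i(\vec c)$. Then $|\vec b|\leq k$ and $|\vec c|\leq\lfloor(k+1)/2\rfloor=\lceil k/2\rceil$. Let $\gamma_0$ say that $W_0$ holds and that each $T_i$ with $i\notin I$ is a singleton. Consider
\[
\exists\vec T\,\exists\vec S\Big(\gamma_0\wedge\bigwedge_{i\in I}\forall\vec b\,\big(S_i(\vec b)\to\forall\vec c\,(\neg T_i(\vec c)\vee\exists\vec z_iP_i)\big)\Big).
\]
This is the sentence $\Phi$ of Proposition~\ref{up}, rearranged and with singletons in place of the nullary functions $f_i$. So it is equivalent to $\phi$. The relations $\vec S$ occur only positively in $W_0$ and in the $P_i$, so it has the form \eqref{gfp} with $\vec R=\vec T$.
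\end{proof}

For the converse we need inclusion atoms of width $k$. Galliani's definition of them \cite{G} uses a pure atom with $k+2$ variables. The following variant saves one variable.

\begin{lem}\label{inc}
If $|\vec a|=|\vec b|\leq k$, then $\vec a\subseteq\vec b$ is equivalent to an $\FO(\bot)$ formula with at most $k+1$ variables in each independence atom.
\end{lem}
\begin{proof}
With all quantified variables new, take
\begin{multline*}
\exists c_0c_1\Big(\kappa\wedge\forall vv'\exists\vec zd\,\big(\vec z\perp d\wedge\big[(v=c_1\wedge\vec zd=\vec bc_1)\ \vee\\
(v\neq c_1\wedge v'=c_1\wedge\vec zd=\vec bc_0)\vee(v\neq c_1\wedge v'\neq c_1\wedge\vec zd=\vec ac_0)\big]\big)\Big).
\end{multline*}
Starting from a nonempty team $X$, the bracket determines $\vec zd$ and makes it range over
\[
\big(X(\vec b)\times\{1\}\big)\cup\big((X(\vec a)\cup X(\vec b))\times\{0\}\big).
\]
This set is a product exactly when $X(\vec a)\subseteq X(\vec b)$.
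\end{proof}

The next proof uses three known devices. Positive relation variables are represented by inclusion atoms, as in \cite{GH}. A relation and its complement get separate tuples of variables, as in \cite{R2}. Disjointness is expressed by independence together with inequality, as in \cite{GaV}.

\begin{prop}\label{puredown}
$\Eg{\lceil k/2\rceil}{k}\leq\pind{k}$.
\end{prop}
\begin{proof}
Start from a sentence \eqref{gfp}. For each $R$ in $\vec R$, replace the literals $R(\vec t)$ and $\neg R(\vec t)$ by $R^+(\vec t)$ and $R^-(\vec t)$, and quantify over disjoint relations $R^+,R^-$. This preserves the meaning. In one direction take $R^-$ to be the complement of $R^+=R$. In the other take $R=R^+$ and use monotonicity in $R^-$. All quantified relations now occur positively in the $\gamma_i$.

Next, distinguish cases according to which quantified relations are empty. In each case, replace the atoms of the empty relations by false literals, and drop the implications and disjointness conditions that have become vacuous. The sentence becomes a finite disjunction of sentences of the same shape, with quantifiers ranging over nonempty relations. Disjunction of sentences has its classical meaning in team semantics, so it suffices to translate one disjunct.

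Give each quantified relation $U$ a tuple $\vec z_U$ of new variables whose length is the arity of $U$. Let $\gamma$ be a first-order formula positive in these relations. Write it in prenex form $Q\vec y\,\chi$ with new bound variables, and let $U_1(\vec t_1),\dots,U_q(\vec t_q)$ be the occurrences of quantified relations in $\chi$. Put
\[
\gamma^\circ:=Q\vec y\,\exists\vec u_1\dots\exists\vec u_q\Big(\bigwedge_{l=1}^q\vec u_l\subseteq\vec z_{U_l}\wedge\chi'\Big),
\]
where the $\vec u_l$ are new and $\chi'$ has $\vec u_l=\vec t_l$ in place of $U_l(\vec t_l)$.

We claim that a nonempty team $X$ satisfies $\gamma^\circ$ exactly when all its assignments satisfy $\gamma$ under the interpretation $U=X(\vec z_U)$. Quantifying new variables does not change the set of values of $\vec z_U$. So each inclusion atom may be replaced by the first-order atom $U_l(\vec u_l)$, and flatness applies. It remains to see that $\exists\vec u_1\dots\vec u_q(\bigwedge_lU_l(\vec u_l)\wedge\chi')$ is equivalent to $\chi$. It implies $\chi$ by positivity. Conversely, given $\chi$, let $\vec u_l$ be the value of $\vec t_l$ if this lies in $U_l$, and any member of the nonempty relation $U_l$ otherwise. This proves the claim.

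Now consider the sentence
\[
\exists(\vec z_U)_U\Big(\gamma_0^\circ\wedge\bigwedge_i\gamma_i(\vec z_{S_i})^\circ\wedge\bigwedge_R\big(\vec z_{R^+}\perp\vec z_{R^-}\wedge\vec z_{R^+}\neq\vec z_{R^-}\big)\Big),
\]
where $i$ and $R$ range over the remaining implications and disjointness conditions. If a team $X$ witnesses it, put $U=X(\vec z_U)$. The claim gives $\gamma_0$ and the implications, and the last conjuncts make $R^+$ and $R^-$ disjoint. Conversely, given nonempty witnesses $U$, the team in which $(\vec z_U)_U$ ranges over their product satisfies all conjuncts.

The displayed independence atoms have at most $2\lceil k/2\rceil\leq k+1$ variables. The inclusion atoms have width at most $k$, and Lemma~\ref{inc} removes them.
\end{proof}

\begin{thm}\label{pure}
For all $k\geq1$, $\pind{k}=\Eg{\lceil k/2\rceil}{k}$. In particular,
\[
\Er{\lceil k/2\rceil}\leq\pind{k}\leq\Er{k},
\]
and $\pind{1}$ is equivalent to existential monadic second-order logic.
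\end{thm}
\begin{proof}
Combine Propositions~\ref{pureup} and~\ref{puredown}.
\end{proof}

\section{Comparing pure and conditional independence}

On a structure with $n$ elements, a sentence of $\cind{k}$ can guess $\Theta(n^k\log n)$ bits. By Theorem~\ref{pure}, a sentence of $\pind{2k}$ guesses only $O(n^k)$ bits, but it may then compute a fixed point of the much larger size $n^{2k}$. We show that no fixed point of bounded arity makes up for the missing logarithm.

We use a variant of the skewed Sipser formulas and random projections of Chen, Oliveira, Servedio and Tan \cite{COST}. Exponentially many circuits have to be simplified at once, so we need a multi-switching lemma in the style of \cite{IMP,Has} for our projections. We prove one by Razborov's encoding method \cite{Raz}.

\subsection{A switching lemma}

A \emph{projection} $\pi$ substitutes a Boolean variable or a constant for each Boolean variable. We write $G^\pi$ for the result of applying it to $G$. Projections do not increase the depth of decision trees.

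Let $u\geq2$ and $w\geq1$, and let $V$ be a finite set. Consider variables $y_{v,i,j}$ indexed by $V\times[w]\times[u]$. The $u$ variables with a given $(v,i)$ form a \emph{block}, which takes values in $\Sigma=\{0,1\}^u$. Let $\Sigma_0=\Sigma\setminus\{1^u\}$. Given $q\in(0,1)$, choose a random partial assignment $\rho$ of values to blocks as follows. Independently, each block is left \emph{free} with probability $q$, and otherwise gets a uniformly random value in $\Sigma_0$. The projection $\pi_\rho$ fixes the variables assigned by $\rho$, and sends all variables of a free block $(v,i)$ to the variable $y_v$.

\begin{lem}\label{switch}
Let $K=6u8^u$, and suppose that $Kq\leq1/2$ and $h\geq1$. Let $\mathcal G$ be a list of at most $m$ formulas in disjunctive normal form, all of whose terms have fewer than $u$ literals. Except with probability at most
\[
2\big(m(Kq)^u\big)^h,
\]
there is a decision tree of depth at most $2uh$ in the variables $y_v$ with the following property. For each leaf and each $G\in\mathcal G$, the function $G^{\pi_\rho}$ agrees, on the inputs reaching that leaf, with a decision tree of depth less than $u$.
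\end{lem}
\begin{proof}
Delete contradictory terms, and fix orders on terms, blocks and values. For a term $T$ and a block $B$ occurring in it, fix a value $\sigma(T,B)\in\Sigma_0$ that satisfies the literals of $T$ in $B$. It exists because $T$ omits some variable of $B$, and we can set this variable to $0$.

We build trees that query free blocks and receive answers in $\Sigma$. This suffices, since after $\pi_\rho$ a query to a block $(v,i)$ is answered by one query to $y_v$.

\emph{The trees.} A partial assignment $\alpha$ to blocks \emph{refutes} a term if it makes one of its literals false. Evaluate $G$ under $\alpha$ by repeating the following step. If all terms are refuted, output $0$. Otherwise let $T$ be the first unrefuted term. If all blocks of $T$ are assigned, output $1$. If not, query all its unassigned blocks and add the answers to $\alpha$; we call this a \emph{stage}.

Call $G$ \emph{hard} for $\alpha$ if some sequence of answers leads to at least $u$ queries. In that case take the first such sequence, and cut it at the end of the stage containing the $u$th query. We call the result the \emph{long run} of $G$ under $\alpha$. It queries at least $u$ and fewer than $2u$ blocks.

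The common tree starts with $\alpha=\rho$ and works in \emph{rounds}. If no $G\in\mathcal G$ is hard for $\alpha$, it stops. Otherwise it takes the first hard $G$, queries all blocks of its long run, and adds the answers to $\alpha$. These answers need not be those of the long run. If every branch has fewer than $h$ rounds, this tree is as required. Otherwise call $\rho$ \emph{bad}.

\emph{Encoding.} For a bad $\rho$, fix the first $h$ rounds of a branch that has at least $h$ rounds. They query $L\geq uh$ distinct free blocks. Extend $\rho$ to $\rho'$ by giving each such block $B$ the value $\sigma(T,B)$, where $T$ is the term of the stage in which the long run of its round queries $B$. Since $q\leq1/2$,
\begin{equation}\label{weight}
\Pr[\rho]=\Big(\frac{q(2^u-1)}{1-q}\Big)^L\Pr[\rho']\leq(2^{u+1}q)^L\Pr[\rho'].
\end{equation}
The \emph{code} of $\rho$ names the member of $\mathcal G$ used in each round. For each of the $L$ blocks in turn, it also records
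\begin{itemize}
\item its position among the blocks of its term;
\item whether it ends a round, ends only a stage, or ends neither;
\item its answer in the long run and its answer on the branch.
\end{itemize}
For a given $L$ there are at most $m^h(3u4^u)^L$ codes.

\emph{Decoding.} We show that $\rho'$ and the code determine $\rho$. The decoder goes through the stages in order and maintains a partial assignment $\tau$, initially $\rho'$. At the start of a stage, let $\alpha$ be the assignment held by the long run. It consists of $\rho$, the branch answers of earlier rounds, and the long-run answers of earlier stages of the present round. The invariant is that $\tau$ consists of $\alpha$ together with the $\rho'$-values of the blocks of this stage and of all later stages and rounds.

Let $T$ be the term of the stage. The earlier terms of the same formula are refuted by $\alpha$, hence by $\tau$. Each block $B$ of $T$ is either assigned by $\alpha$, which does not refute $T$, or is queried in this stage and has $\tau(B)=\sigma(T,B)$. So $T$ is the first term not refuted by $\tau$, and the decoder can find it. The code then identifies the blocks of the stage, and the decoder overwrites their values with their long-run answers. At the end of a round, it overwrites the values of all blocks of that round with their branch answers. This maintains the invariant. In the end all $L$ blocks are known, and freeing them in $\rho'$ gives $\rho$.

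So $\rho\mapsto\rho'$ is injective on the bad $\rho$ with a given code. By \eqref{weight},
\[
\Pr[\rho\text{ is bad}]\leq\sum_{L\geq uh}m^h(3u4^u)^L(2^{u+1}q)^L=m^h\sum_{L\geq uh}(Kq)^L\leq2m^h(Kq)^{uh}.\qedhere
\]
\end{proof}

We now iterate the lemma. Fix positive integers $c,d,k,\ell$. For large $n$, put
\begin{equation}\label{param}
u=2d(c+1),\qquad w=\lfloor n^{1/d}\rfloor,\qquad t=\Big\lfloor\frac{n^k}{3u^d}\Big\rfloor,\qquad N=n^{3\ell+1}.
\end{equation}
Note that $u$ does not depend on $n$. Let $V_0=[t]\times[N]$ and $V_{e+1}=V_e\times[w]\times[u]$. We define a formula $F_e$ in the variables $y_v$, $v\in V_e$. Let
\[
F_0=\bigwedge_{i\in[t]}\bigvee_{j\in[N]}y_{i,j},
\]
and obtain $F_{e+1}$ from $F_e$ by substituting $\bigvee_{i\in[w]}\bigwedge_{j\in[u]}y_{v,i,j}$ for each $y_v$.

An \emph{$e$-circuit} has at most $n^c$ gates, which are conjunctions and disjunctions of unbounded fan-in, and at most $e$ gates on each path. Its inputs are decision trees of depth less than $u$ in the variables indexed by $V_e$.

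\begin{lem}\label{collapse}
For all integers $0\leq e\leq d$ and $a\geq1$ there is $a'$ such that the following holds for large $n$. For every family $\mathcal C$ of at most $2^{an^\ell}$ $e$-circuits, there is a projection $\pi$ to the variables indexed by $V_0$ such that $F_e^\pi\equiv F_0$ and each $C^\pi$, $C\in\mathcal C$, has a decision tree of depth at most $a'n^\ell$.
\end{lem}
\begin{proof}
We use induction on $e$. For $e=0$ take the identity and $a'=u$. Let $e>0$. Choose $\rho$ as above with $V=V_{e-1}$ and $q=w^{-1/2}$, and put $h=an^\ell+3$.

Call a gate a \emph{bottom gate} if no gate feeds into it. A bottom gate, or its negation, has a disjunctive normal form whose terms have fewer than $u$ literals. Apply Lemma~\ref{switch} to the bottom gates of one $C\in\mathcal C$. For large $n$ we have $Kq\leq1/2$, and $n^c(Kq)^u=O(1/n)$ by \eqref{param}, so the failure probability is at most $2^{1-h}$. The probability that the lemma fails for some $C\in\mathcal C$ is therefore at most $1/4$. The probability that some $v\in V_{e-1}$ has no free block $(v,i)$ is at most $|V_{e-1}|\exp(-\sqrt w)$, which tends to $0$. Fix a $\rho$ for which neither event occurs.

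Every assigned block contains a zero, and every $v$ has a free block. So $\pi_\rho$ turns $\bigvee_i\bigwedge_jy_{v,i,j}$ into $y_v$, and $F_e^{\pi_\rho}\equiv F_{e-1}$. For each $C\in\mathcal C$ we have a tree of depth at most $2uh$. At each of its leaves, the bottom gates of $C^{\pi_\rho}$ can be replaced by decision trees of depth less than $u$, which gives an $(e-1)$-circuit. Altogether we get at most $2^{an^\ell+2uh}\leq2^{(a+2u(a+3))n^\ell}$ such circuits.

Let $\pi'$ be given for this family by the induction hypothesis, and let $\pi$ be $\pi_\rho$ followed by $\pi'$. Then $F_e^\pi\equiv F_0$. To compute $C^\pi$, run the tree of $C$ projected by $\pi'$, and then the decision tree of the projected circuit at the leaf reached. The total depth is $O(n^\ell)$.
\end{proof}

\subsection{The separation}

\begin{thm}\label{sep}
For all $\ell\geq k\geq1$, some sentence of $\EfA{k}{k}$ is not equivalent over finite structures to any sentence of $\Eg{k}{\ell}$.
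\end{thm}
\begin{proof}
Let $r=k+3\ell+2$. The vocabulary has an $r$-ary relation $A$ and a $3r$-ary relation $E$. With $k$-ary function variables $f_1,\dots,f_r$ and $\vec f(\vec x)=(f_1(\vec x),\dots,f_r(\vec x))$, let
\[
\Psi:=\exists\vec f\,\forall\vec x\,\exists\vec v\vec x'\vec x''\,\big(A(\vec f(\vec v))\wedge E(\vec f(\vec x),\vec f(\vec x'),\vec f(\vec x''))\big).
\]
In a structure with $n$ elements, $\Psi$ says that some set $\Gamma\subseteq M^r$ of size at most $n^k$ meets $A$ and contains, for each $p\in\Gamma$, tuples $p',p''$ with $E(p,p',p'')$.

Suppose that $\Psi$ is equivalent over finite structures to a sentence $\Phi\in\Eg{k}{\ell}$, written as in \eqref{gfp}. Expand the quantifiers of its formulas $\gamma_0,\gamma_1,\dots$ over the universe $[n]$. There are $c,d\geq1$, depending only on $\Phi$, such that each instance $\gamma_i(\vec a)$ becomes a circuit with at most $n^c$ gates and depth at most $d$, whose inputs are ground literals. Take $n$ large and use the parameters \eqref{param}.

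\emph{Step 1: encoding $F_d$.} View $F_d$ as a tree, with its conjunctions split into binary ones. It has $tN(wu)^d$ leaves, and hence fewer than $2tN(wu)^d\leq n^r$ nodes. Identify the nodes with distinct tuples in $[n]^r$. For an input $y$ of $F_d$, let $\M_y$ have universe $[n]$, let $A$ contain only the root, and let $E$ consist of
\begin{itemize}
\item $(p,p,p)$, for each leaf $p$ whose variable is true in $y$;
\item $(p,p',p')$, for each disjunction $p$ and each child $p'$ of $p$;
\item $(p,p',p'')$, for each conjunction $p$ with children $p',p''$.
\end{itemize}
We claim that $\M_y\models\Psi$ if and only if $F_d(y)=1$. If $\Gamma$ witnesses $\Psi$, then all its members are nodes, and by induction on height they evaluate to $1$. The root is one of them. Conversely, let $F_d(y)=1$. Starting from the root, select both children of each selected conjunction and one true child of each selected disjunction. This selects $tu^d$ leaves, $tu^d-1$ conjunctions, and $t(1+\sum_{i=0}^{d-1}u^i)\leq tu^d$ disjunctions. As $3tu^d\leq n^k$, the selected nodes form a suitable $\Gamma$.

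\emph{Step 2: simplifying $\Phi$.} Fix interpretations of $\vec R,\vec S$ on $[n]$ and an instance $\gamma_i(\vec a)$, where $i=0$ is allowed. As a function of $y$, each ground literal in $(\M_y,\vec R,\vec S)$ is a constant, a variable or a negated variable. So the truth value of $\gamma_i(\vec a)$ is computed by a $d$-circuit. Over all $\vec R,\vec S,i,\vec a$ there are $2^{O(n^\ell)}$ such circuits. Lemma~\ref{collapse} gives one projection $\pi$ that turns $F_d$ into $F_0$ and gives all these circuits decision trees of depth $O(n^\ell)$.

An input $x\in\{0,1\}^{V_0}$ determines through $\pi$ an input $y$ of $F_d$. For fixed $\vec R$, let $g_{\vec R}(x)=1$ if $\vec R$ extends to a witness $(\vec R,\vec S)$ of $\Phi$ in $\M_y$, and let $g_{\vec R}(x)=0$ otherwise. By Step~1,
\begin{equation}\label{cover}
F_0\equiv\bigvee_{\vec R}g_{\vec R},
\end{equation}
and there are $2^{O(n^k)}$ disjuncts. To compute $g_{\vec R}$, start with the full relations $\vec S$, iterate the monotone operator until it stabilizes, and test $\gamma_0$. There are $O(n^\ell)$ iterations. Each evaluates $O(n^\ell)$ instances $\gamma_i(\vec a)$ at the current, already known, value of $\vec S$, and each evaluation takes $O(n^\ell)$ queries. So every $g_{\vec R}$ has a decision tree of depth at most $D$, where $D=O(n^{3\ell})$. We may assume that no branch queries a variable twice.

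\emph{Step 3: counting.} Regard the inputs of $F_0$ as $t\times N$ matrices. There are $N^t$ \emph{minimal} inputs, those with exactly one $1$ in each row, and $F_0$ accepts them all. If the tree of $g_{\vec R}$ accepts a minimal input, it queries all $t$ of its ones. Otherwise it would also accept a matrix with a zero row, contrary to \eqref{cover}. Such an input is therefore determined by its branch. The branch, in turn, is determined by the positions of the $t$ answers $1$ in a sequence of at most $D$ answers. So each $g_{\vec R}$ accepts at most $D^t$ minimal inputs, and
\[
N^t\leq2^{O(n^k)}D^t.
\]
But $N/D=\Omega(n)$ and $t=\Omega(n^k)$, so $(N/D)^t=2^{\Omega(n^k\log n)}$. This is a contradiction for large $n$.
\end{proof}

We can now place the two arity hierarchies exactly relative to each other.

\begin{thm}\label{compare}
Let $k,\ell\geq1$.
\begin{enumerate}
\item $\cind{k}\leq\pind{\ell}$ if and only if $\ell\geq2k+1$. The same holds with $\cindA{k}{1}$ on the left.
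\item $\Er{k}\leq\pind{\ell}$ if and only if $\ell\geq2k-1$.
\item $\pind{\ell}\leq\cind{k}$ if and only if $\ell\leq k$.
\end{enumerate}
\end{thm}
\begin{proof}
In the first item, sufficiency is given by \eqref{old1} and \eqref{old3}. For necessity, Theorem~\ref{sep} gives a sentence of $\EfA{k}{k}$ with no equivalent in $\Eg{k}{2k}$. It is expressible in $\cindA{k}{1}$ by Theorem~\ref{main}, but not in $\pind{2k}$ by Theorem~\ref{pure}.

In the second item, sufficiency is part of Theorem~\ref{pure}, and necessity is trivial for $k=1$. For $k\geq2$, replacing functions by their graphs gives $\cind{(k-1)}=\Ef{(k-1)}\leq\Er{k}$. So the first item applies.

In the third item, sufficiency is trivial. For necessity, by Theorems~\ref{ajtai} and~\ref{pure} it is enough to express in $\Eg{1}{\ell}$ that an $\ell$-ary relation $P$ on a finite ordered structure has even cardinality. Order the $\ell$-tuples lexicographically, and let $\epsilon(\vec x)\in\{0,1\}$ be the truth value of $P(\vec x)$. Quantify $\ell$-ary relations $S^0,S^1$. Require of each $\vec x\in S^b$ that either $\vec x$ is the first tuple and $\epsilon(\vec x)=b$, or the predecessor of $\vec x$ lies in $S^{b\oplus\epsilon(\vec x)}$. These conditions are first-order and positive in $S^0,S^1$. In their greatest solution, $\vec x\in S^b$ exactly when the number of tuples of $P$ up to and including $\vec x$ has parity $b$. Let $\gamma_0$ say that the last tuple lies in $S^0$.
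\end{proof}

\begin{cor}\label{chain}
For all $k\geq1$, we have $\pind{k}<\pind{(k+1)}$ and
\[
\pind{k}\leq\Er{k}<\Ef{k}<\Er{(k+1)}.
\]
The first inclusion in the display is an equality only for $k=1$.
\end{cor}
\begin{proof}
The inclusions were noted above. The middle one is strict by Theorem~\ref{sep}. By the third item of Theorem~\ref{compare}, $\pind{(k+1)}$ is not contained in $\Ef{k}$. This separates it from $\pind{k}$, and it also separates $\Er{(k+1)}$ from $\Ef{k}$. The last claim is the second item with $\ell=k$.
\end{proof}

On sentences, $k$-ary exclusion logic is $\Er{k}$ \cite{R2}, and dependence logic with at most $k+1$ variables per atom is $\Ef{k}$ \cite{DK}. Corollary~\ref{chain} thus answers R\"onnholm's question for all $k\geq2$: $k$-ary exclusion logic lies strictly between the fragments of dependence logic with $k$ and with $k+1$ variables per atom. The lower separation needs only Ajtai's theorem, and the upper one comes from Theorem~\ref{sep}.

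\section*{Conclusion}

Under lax semantics, conditional independence atoms with $k+1$ variables provide exactly the $k$-ary functions and $k+1$ additional universal quantifiers, as long as one universal quantifier is present. Pure atoms with $k+1$ variables provide relations of arity $\lceil k/2\rceil$ and a $k$-ary greatest fixed point. They are strictly weaker at every arity, and the number of their variables must be doubled to simulate conditional atoms.

Like Ajtai's theorem, our separations use vocabularies whose arity grows with $k$, and we have not proved them over graphs. For $k\geq2$, a graph version of the first item of Theorem~\ref{compare} would give an NP property of graphs outside $\Er{2}$. To our knowledge, finding one is still open. We also leave open the exact power of $\FO(\bot)$ when arity and universal quantifiers are bounded together.

\begin{thebibliography}{99}

\bibitem{A} M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Annals of Pure and Applied Logic} 24(1):1--48, 1983.

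\bibitem{COST} X.~Chen, I.~C.~Oliveira, R.~A.~Servedio and L.-Y.~Tan. Near-optimal small-depth lower bounds for small distance connectivity. \emph{STOC 2016}. arXiv:1509.07476.

\bibitem{DK} A.~Durand and J.~Kontinen. Hierarchies in dependence logic. \emph{ACM Transactions on Computational Logic} 13(4), 2012. arXiv:1105.3324.

\bibitem{G} P.~Galliani. Inclusion and exclusion dependencies in team semantics: on some logics of imperfect information. \emph{Annals of Pure and Applied Logic} 163(1):68--84, 2012.

\bibitem{GHK} P.~Galliani, M.~Hannula and J.~Kontinen. Hierarchies in independence logic. \emph{CSL 2013}. arXiv:1304.4391.

\bibitem{GH} P.~Galliani and L.~Hella. Inclusion logic and fixed point logic. \emph{CSL 2013}.

\bibitem{GaV} P.~Galliani and J.~V\"a\"an\"anen. On dependence logic. arXiv:1305.5948, 2013.

\bibitem{GV} E.~Gr\"adel and J.~V\"a\"an\"anen. Dependence and independence. \emph{Studia Logica} 101(2):399--410, 2013.

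\bibitem{H} M.~Hannula. Hierarchies in inclusion logic with lax semantics. \emph{ACM Transactions on Computational Logic} 19(3), 2018. arXiv:1401.3235.

\bibitem{HK} M.~Hannula and J.~Kontinen. Hierarchies in independence and inclusion logic with strict semantics. \emph{Journal of Logic and Computation} 25(3), 2015. arXiv:1401.3232.

\bibitem{Has} J.~H{\aa}stad. On the correlation of parity and small-depth circuits. \emph{SIAM Journal on Computing} 43(5):1699--1708, 2014.

\bibitem{IMP} R.~Impagliazzo, W.~Matthews and R.~Paturi. A satisfiability algorithm for $\mathrm{AC}^0$. \emph{SODA 2012}.

\bibitem{Raz} A.~A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, Birkh\"auser, 1995.

\bibitem{R1} R.~R\"onnholm. Capturing $k$-ary existential second order logic with $k$-ary inclusion-exclusion logic. \emph{Annals of Pure and Applied Logic} 169(3), 2018. arXiv:1502.05632.

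\bibitem{R2} R.~R\"onnholm. The expressive power of $k$-ary exclusion logic. \emph{Annals of Pure and Applied Logic} 170(9), 2019. arXiv:1605.01686.

\bibitem{V} J.~V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University Press, 2007.

\end{thebibliography}
\end{document}
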